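# Geodesic flows on trees are Bernoulli: a proof without coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broise-Alamichel and Paulin proved that the type-preserving geodesic flow of a lattice in a rank one group over a non-archimedean local field is Bernoulli with finite entropy. Under a condition on torsion, they also proved that a finite mixing Bowen–Margulis measure on a tree quotient is loosely Bernoulli. We give one short proof of both theorems. The orbit of the segment $\ell|_{[-k,k]}$ of a random geodesic $\ell$ evolves as a Markov chain, and these chains exhaust the system as $k\to\infty$. The proof removes the condition on torsion and strengthens "loosely Bernoulli" to "Bernoulli".

## 1. Introduction

### Setting

Let $T$ be a locally finite tree. Let $\Gamma$ be a group acting on $T$ with finite vertex stabilisers, for example a discrete subgroup of $\operatorname{Aut}T$. Let $\mathcal GT$ be the space of geodesics $\ell:\mathbb Z\to VT$. Write $\ell_\pm\in\partial T$ for the ends of $\ell$, and put $(\varphi\ell)(n)=\ell(n+1)$.

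The action of $\Gamma$ on $\mathcal GT$ is proper, so $X=\Gamma\backslash\mathcal GT$ is a standard Borel space. We identify sets and functions on $X$ with $\Gamma$-invariant ones on $\mathcal GT$. Fix a vertex $o$. The *parity* of a vertex $x$ is that of $d(o,x)$. Let $\mathcal G_0T$ be the set of geodesics with $\ell(0)$ even, and let $X_0$ be its image in $X$.

A *segment* is a geodesic path $c:I\to VT$ with at least one edge, indexed by a finite interval $I\subset\mathbb Z$. Its cylinder is $[c]=\{\ell:\ell|_I=c\}$, and its pointwise stabiliser is $\Gamma_c$. An *edge* is a segment indexed by $\{0,1\}$.

Let $\tilde m$ be a nonzero Radon measure on $\mathcal GT$, invariant under $\Gamma$ and $\varphi$. It induces a $\varphi$-invariant measure $m$ on $X$, characterised by

$$\int_X\sum_{\gamma\in\Gamma}f(\gamma\ell)\,dm=\int_{\mathcal GT}f\,d\tilde m\qquad(f\ge0).\tag{1}$$

We say that $\tilde m$ has *product structure* if, for every edge $e$, its restriction to $[e]$ is a product measure in the coordinates $(\ell_-,\ell_+)$. There are two main examples.

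* **Bowen–Margulis measures.** Let $(\mu_x)$ be a $\Gamma$-equivariant conformal (Patterson–Sullivan) density of dimension $\delta\in(0,\infty)$. On $\{\ell:\ell(0)=x\}$, its Bowen–Margulis measure is $d\mu_x(\ell_-)\,d\mu_x(\ell_+)$. This is the usual definition with $x$ as base point.
* **The uniform measure** on a tree without leaves. It is given by $\tilde m[c]=\prod_x(\deg x-1)^{-1}$, the product being over the interior vertices of $c$. Each edge has mass 1 and is continued in both directions by independent non-backtracking random walks.

Finite measures are normalised when we discuss ergodic properties. A transformation is *totally ergodic* if all its positive powers are ergodic. Mixing implies total ergodicity.

### Results

**Theorem A.** *Suppose that $\tilde m$ has product structure and that $m$ is finite.*

1. *If $\varphi$ is totally ergodic on $X$, then it is Bernoulli.*
2. *If all degrees are at least 3 and $\tilde m$ has full support, then $\varphi^2$ is Bernoulli on $X_0$. If moreover $\Gamma$ does not preserve parity, then $\varphi$ is Bernoulli on $X$.*

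*The entropies are finite if the degrees are bounded.*

**Corollary B.** *Let $\mathbf G$ be a connected semisimple group of rank one over a non-archimedean local field $K$. Let $T$ be its Bruhat–Tits tree, and let $\Gamma$ be any lattice in $G=\mathbf G(K)$. Then $\varphi^2$ on $X_0$, with the measure coming from Haar measure, is Bernoulli with finite entropy.*

Sections 2 and 3 contain the complete proofs of these two statements. They relate to the paper [BP] of Broise-Alamichel and Paulin as follows.

* Theorem 1.1 of [BP] says that a finite mixing Bowen–Margulis measure is loosely Bernoulli, provided that nontrivial elliptic elements have $\mu_x$-null fixed sets. Bernoulli implies loosely Bernoulli, so Theorem A(1) contains this theorem.
* Corollary B is Theorem 1.2 of [BP], in the form stated in their abstract and proved in their Section 5. Their introduction phrases it in terms of a split torus acting on a double coset space. The two forms are not equivalent for every $\mathbf G$, and the torus form can fail. Section 4 determines exactly when it holds and proves it in all those cases.
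* Section 5 recovers Theorem 5.1 of [BP] without its "Selberg property" hypothesis. It also shows that the entropy of a Bowen–Margulis measure in Theorem A(1) is $\delta$, even for unbounded degrees.

### Previous work, and what is new

The only earlier proofs of these theorems that I know are those of [BP], which use two different codings. Their Theorem 1.1 is proved by coding a first-return map and applying the theory of loosely Bernoulli systems. Their Theorem 1.2 uses:

* Lubotzky's structure theorem for lattices;
* a finite-index subgroup with controlled torsion;
* an explicit alphabet for cusp excursions;
* Sullivan's shadow and fluctuating density estimates;
* the mixing theorem of Roblin or of Howe–Moore.

The cocompact case was known earlier; see [CP] and [Mo]. A later coding by double cosets [BPP, Chapter 5] is used there for the variational principle and for rates of mixing.

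Burger and Mozes [BM] observed that the $\Gamma$-orbits of the successive *edges* of a geodesic form a Markov chain; see also [Kw] and [KL]. When there is torsion, this chain is in general only a factor of the flow.

The new step here is to use segments of every length and not to look for a single faithful coding. Each length gives a Markov chain, torsion cancels from all conditional probabilities, and Ornstein's monotone theorem passes to the limit. None of the five ingredients listed above is needed. Like [BP], we rely on Ornstein theory, through the two general theorems stated next.

## 2. A criterion from Ornstein theory

Let $\psi$ be an automorphism of a standard probability space $(Y,m)$. For a partition $Q$, write $Q_i^j=\bigvee_{n=i}^j\psi^{-n}Q$. A finite partition $Q$ is *weak Bernoulli* if

$$\sup_{r\geq 0}\sum_{A\in Q_{-r}^0,\ B\in Q_n^{n+r}}|m(A\cap B)-m(A)m(B)|\longrightarrow0\qquad(n\to\infty).$$

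* **Friedman–Ornstein [FO].** The factor generated by a finite weak Bernoulli partition is Bernoulli.
* **Ornstein's monotone theorem** ([O]; see also [IMT]). If $\psi$ is ergodic, and an increasing sequence of finite-entropy Bernoulli factors generates the $\sigma$-algebra, then $\psi$ is Bernoulli, possibly of infinite entropy.

Call a countable partition $P$ *Markov* if $P_{-\infty}^0$ and $P_0^\infty$ are independent conditionally on each atom of $P$ of positive measure. Equivalently, the atom $Z_n(y)$ containing $\psi^ny$ is a stationary Markov chain.

The next lemma is routine. We include its proof because the partitions may have infinite entropy.

**Lemma 1.** *Let $P_1,P_2,\dots$ be successively finer countable Borel Markov partitions which together separate points. If $\psi$ is totally ergodic, then it is Bernoulli, and*
$$h(\psi)\le\sup_kH(\psi^{-1}P_k\mid P_k).$$

*Proof.* Fix $P=P_k$ and discard its null atoms. Let $(p_{ab})$ be the transition matrix of the chain $(Z_n)$ and $(\pi_a)$ its stationary law. The chain is irreducible because $\psi$ is ergodic. It is aperiodic because, for period $d$, a cyclic class is a $\psi^d$-invariant set of measure $1/d$. The convergence theorem for Markov chains gives

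$$\beta(n):=\sum_{a,b}\pi_a\,|p^{(n)}_{ab}-\pi_b|\longrightarrow0.$$

Let $Q$ be a finite partition coarser than $P$. For $A\in Q_{-r}^0$ and $B\in Q_n^{n+r}$, the Markov property gives

$$m(A\cap B)-m(A)m(B)=\sum_{a,b}m(A\cap\{Z_0=a\})\,(p^{(n)}_{ab}-\pi_b)\,m(B\mid Z_n=b).$$

The sum of the absolute values over $A$ and $B$ is at most $\beta(n)$. So $Q$ is weak Bernoulli.

To bound $h(\psi,Q)$, let $R$ consist of finitely many atoms of $P$ and one remaining set of measure at most $\varepsilon$. Conditioning on $R$ gives

$$\begin{aligned}H(Q_1^n)&\le H(R)+H(Q_1^n\mid P)+\varepsilon n\log|Q|\\&\le H(R)+nH(\psi^{-1}P\mid P)+\varepsilon n\log|Q|.\end{aligned}$$

Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. We get $h(\psi,Q)\le H(\psi^{-1}P\mid P)$.

Now enumerate the atoms of each $P_j$. Let $Q^{(k)}$ be the finite partition generated by the first $k$ atoms of each of $P_1,\dots,P_k$. It is coarser than $P_k$. The partitions $Q^{(k)}$ increase and separate points, so they generate the $\sigma$-algebra. The two quoted theorems show that $\psi$ is Bernoulli. The entropy bound follows from $h(\psi)=\lim_k h(\psi,Q^{(k)})$. ∎

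## 3. Proofs of Theorem A and Corollary B

Assume that $\tilde m$ has product structure and that $m$ is finite. For $k\ge1$, let $P_k$ be the countable partition of $X$ according to the $\Gamma$-orbit of the segment $\ell|_{[-k,k]}$. Clearly $P_{k+1}$ refines $P_k$.

**Lemma 2.** *The partitions $P_k$ are Markov for $\varphi$, and together they separate points.*

*Proof.* Let $c$ be a segment and $B$ a $\Gamma$-invariant Borel set. Formula (1), applied to the indicator of $B\cap[c]$, gives

$$m(B\cap\Gamma[c])=\frac{\tilde m(B\cap[c])}{|\Gamma_c|}.\tag{2}$$

In particular, $m$ and $\tilde m$ have the same invariant null sets. If $\tilde m[c]>0$, then the stabiliser cancels:

$$m(B\mid\Gamma[c])=\tilde m(B\mid[c]).\tag{3}$$

Now let $c$ be indexed by $[-k,k]$, so that $\Gamma[c]$ is an atom of $P_k$. In the coordinates $(\ell_-,\ell_+)$, the set $[c]$ is a rectangle inside an edge cylinder. Hence $\ell_-$ and $\ell_+$ are independent under $\tilde m(\,\cdot\mid[c])$.

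For $\ell\in[c]$, the atoms containing $\varphi^n\ell$ with $n\le0$ depend only on $\ell|_{(-\infty,k]}$, hence only on $\ell_-$. Likewise, those with $n\ge0$ depend only on $\ell_+$. By (3), $P_k$ is Markov.

Suppose that $\ell$ and $\ell'$ lie in the same atom of every $P_k$. The sets
$$\{\gamma\in\Gamma:\gamma\ell=\ell'\text{ on }[-k,k]\}$$
are finite, nonempty and decreasing in $k$. They therefore have a common element, and $\Gamma\ell=\Gamma\ell'$. ∎

**Proof of Theorem A(1).** Apply Lemmas 1 and 2.

Suppose that all degrees are at most $D$. Given the atom $\Gamma[c]$ of a point, represent the point by some $\ell\in[c]$. The atom of $\varphi\ell$ is then determined by $\ell(k+1)$, which has at most $D-1$ possible values. So $H(\varphi^{-1}P_k\mid P_k)\le\log(D-1)$ for every $k$, and $h(\varphi)\le\log(D-1)$. ∎

For part (2) we need total ergodicity. It follows from a simple case of Hopf's argument.

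**Lemma 3.** *If all degrees are at least 3 and $\tilde m$ has full support, then every eigenfunction $f\in L^2(m)$ of $\varphi$ is $\tilde m$-almost everywhere a function of the parity of $\ell(0)$.*

*Proof.* Let $f\circ\varphi=\lambda f$ with $f\ne0$, so that $|\lambda|=1$. By Lemma 2, the conditional expectations $f_k=E(f\mid P_k)$ tend to $f$ in $L^2$. Since
$$\|f-\lambda^{-j}f_k\circ\varphi^j\|_2=\|f-f_k\|_2\qquad(j\in\mathbb Z),$$
both $\lambda^{-k}f_k\circ\varphi^k$ and $\lambda^kf_k\circ\varphi^{-k}$ tend to $f$. The first depends only on $\ell|_{[0,\infty)}$, and the second only on $\ell|_{(-\infty,0]}$.

So on an edge cylinder $[(x,y)]$, the function $f$ agrees almost everywhere with a function of $\ell_+$, and also with a function of $\ell_-$. By product structure, it is almost everywhere equal to a constant $F(x,y)$.

Every segment $(x,y,z)$ has a cylinder of positive measure, so $F(y,z)=\lambda F(x,y)$. Given two neighbours $z,z'$ of $y$, take for $x$ a third neighbour. This shows that $F(y,z)=F(y,z')$. Call the common value $F(y)$.

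Then $F(y)=\lambda F(x)$ for all adjacent $x,y$, in either order. Hence $\lambda=\pm1$ and $F(x)=\lambda^{d(o,x)}F(o)$. ∎

**Proof of Theorem A(2).** A function in $L^2(m)$ fixed by $\varphi^n$, with $n\geq1$, is a finite sum of eigenfunctions. By Lemma 3 it depends only on parity. Thus $\varphi^2$ is totally ergodic on $X_0$. If $\Gamma$ does not preserve parity, such a function is constant, being $\Gamma$-invariant. In that case part (1) applies to $\varphi$.

The set $X_0$ is a union of atoms of $P_1$, and it has positive measure because $X=X_0\cup\varphi X_0$. The restrictions of the $P_k$ to $X_0$ are Markov for $\varphi^2$, since passing to $\varphi^2$ only shrinks the past and future $\sigma$-algebras. By Lemma 1, $\varphi^2$ is Bernoulli on $X_0$. If the degrees are at most $D$, the same count as before bounds its entropy by $2\log(D-1)$. ∎

**Proof of Corollary B.** We use only the basic properties of the Bruhat–Tits tree [T, §2]:

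* its degrees are bounded and at least 3;
* $G$ acts with compact open vertex stabilisers and finitely many orbits of edges;
* the parity-preserving subgroup $G^\circ$ is transitive on $\mathcal G_0T$.

In particular, $\Gamma$ has finite vertex stabilisers, and $\mathcal G_0T=G^\circ/M_0$, where $M_0$ is the compact stabiliser of a geodesic.

Let $\tilde m$ be the uniform measure. It has product structure and full support. It is $G$-invariant, so its restriction to $G^\circ/M_0$ is the image of a Haar measure.

By (2), $m(X)=\sum_{\Gamma e}1/|\Gamma_e|$, summed over the $\Gamma$-orbits of edges. Decomposing $\Gamma\backslash G$ into $G_{e_0}$-orbits shows that the edges in one orbit $Ge_0$ contribute
$$\operatorname{vol}(\Gamma\backslash G)/\operatorname{vol}(G_{e_0})<\infty$$
to this sum. So $m$ is finite, and Theorem A(2) applies. ∎

## 4. The torus formulation

Let $G=\mathbf G(K)$ and $\Gamma$ be as in Corollary B. Let $S$ be the group of $K$-points of a maximal split torus, and let $M$ be the maximal compact subgroup of $S$. Theorem 1.2 of [BP] is printed as the statement that $S/M\cong\mathbb Z$ acts on $\Gamma\backslash G/M$ as a Bernoulli shift of finite entropy.

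In [BP] this system is identified with the one in Corollary B. The identification is correct for $\mathrm{SL}_2$. In general, however, $M$ can be smaller than $M_0$, and $G$ can be larger than $G^\circ$.

Some hypothesis is then needed. Take $G=\mathrm{PGL}_2(\mathbb F_q((t^{-1})))$ and $\Gamma=\mathrm{PGL}_2(\mathbb F_q[t])$. The function $g\mapsto(-1)^{\operatorname{val}(\det g)}$ is well defined on $\Gamma\backslash G/M$, and the generator $\operatorname{diag}(t,1)$ of $S/M$ changes its sign. So this action is not mixing.

Our method settles this formulation directly, without the tree. Let $N^\pm$ be the groups of $K$-points of the unipotent radicals of the two minimal parabolic $K$-subgroups containing the torus. Let $G^+=\langle N^+,N^-\rangle$. We use the following standard facts [Ma, Chapter I, §§1.5 and 2.3]:

* $G^+$ is closed, normal and cocompact in $G$;
* $G=G^+Z_G(S)$;
* $G^+=G$ if $\mathbf G$ is simply connected and almost $K$-simple.

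**Theorem C.** *The action of $S/M$ on $\Gamma\backslash G/M$ is Bernoulli with finite entropy if and only if $\Gamma G^+M$ is dense in $G$. In particular, this holds for every lattice if $\mathbf G$ is simply connected and almost $K$-simple.*

*Proof.* Let $a\in S$ generate $S/M$, and let $\psi$ be right translation by $a$.

**Step 1: total ergodicity.** By the facts above, $L=G^+M$ is closed and normal, and $G/L$ is a compact group. Let $\Lambda$ be the closure of the image of $\Gamma$ in $G/L$. If $\Lambda\ne G/L$, then $\Lambda\backslash(G/L)$ is a nontrivial factor with discrete spectrum, so $\psi$ is not Bernoulli.

Suppose that $\Lambda=G/L$. Let $f$ be a bounded measurable function on $\Gamma\backslash G$ fixed by $M$ and by $b=a^n$, where $n\geq1$. For $u\in N^\pm$, we have $b^jub^{-j}\to1$ as $j$ tends to one of $\pm\infty$. Mautner's argument gives
$$\|uf-f\|_2=\|b^jub^{-j}f-f\|_2\longrightarrow0.$$
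So $f$ is fixed by $L$. It defines a function on $G/L$ invariant under a dense subgroup, and is therefore constant. Thus $\psi$ is totally ergodic.

**Step 2: Markov partitions.** Let $V\supset M$ be a compact open subgroup. We shrink it by the first step of Willis's tidying procedure [W]. Put $V_{i,j}=\bigcap_{n=i}^ja^nVa^{-n}$. As $G$ is unimodular, the Haar measure of $V_{i,j}$ is a number $v_{j-i}$ depending only on $j-i$.

The ratio $v_n/v_{n+1}=[V_{-n,0}:V_{-n,1}]$ is the size of the $V_{-n,0}$-orbit of the point $aV\in G/V$. It is non-increasing in $n$. Hence there is a $k$ such that, for all $n\ge k$, it equals a constant
$$s\le[V:V\cap aVa^{-1}].$$

Put $U=V_{0,k}$, so that $M\subset U\subset V$. Let $P_U$ be the partition of $\Gamma\backslash G/M$ into double cosets $\Gamma gU$. We claim that $P_U$ is Markov.

For $n\ge1$, put $U^-=V_{-n,k}$ and $U^+=V_{0,k+n}$. Each has index $s^n$ in $U$, and their intersection has index $s^{2n}$. So the injection
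$$U/(U^-\cap U^+)\longrightarrow U/U^-\times U/U^+$$
is a bijection. Thus $uU^-$ and $uU^+$ are independent when $u$ is Haar distributed in $U$.

As in (3), a point conditioned to lie in $\Gamma gU$ is distributed as $\Gamma guM$. Its atom at time $i$ is $\Gamma gua^iU$. For $0\le i\le n$, this atom depends only on $uU^+$, because $U^+\subset a^iUa^{-i}$. For $-n\le i\le0$, it depends only on $uU^-$. Since $n$ is arbitrary, $P_U$ is Markov. Taking $n=1$ also gives $H(\psi^{-1}P_U\mid P_U)\le\log s$.

**Step 3: exhaustion.** Let $\mathcal O$ be the valuation ring of $K$, with uniformiser $\varpi$ and residue field of order $q$. Embed $G$ as a closed subgroup of $\mathrm{GL}_d(K)$ with $M\subset\mathrm{GL}_d(\mathcal O)$. For $r\ge1$, put
$$C_r=G\cap(1+\varpi^r\mathrm{Mat}_d(\mathcal O)).$$
The groups $MC_r$ are compact and open, and they decrease to $M$. There is a $t\geq 0$, independent of $r$, with $C_{r+t}\subset aC_ra^{-1}$. So for $V=MC_r$,
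$$[V:V\cap aVa^{-1}]\le[C_r:C_{r+t}]\le q^{td^2}.$$

Step 2 gives open subgroups $U_r$ with $M\subset U_r\subset MC_r$. By compactness, each $U_r$ contains $MC_{r'}$ for large $r'$. After passing to a subsequence, the $U_r$ therefore decrease to $M$.

If $\Gamma gU_r=\Gamma g'U_r$ for all $r$, then the sets $\Gamma\cap g'U_rg^{-1}$ are finite, nonempty and decreasing. They have a common element, so $\Gamma gM=\Gamma g'M$. Thus the partitions $P_{U_r}$ separate points. By Lemma 1, $\psi$ is Bernoulli with entropy at most $td^2\log q$. ∎

## 5. Two complements

### Geometrically finite groups

Recall the definitions of [BP]. A tree is *uniform* if it admits a cocompact discrete group of automorphisms. A nonelementary discrete group $\Gamma$, with minimal invariant subtree $T_{\min}$, is *geometrically finite* if its quotient graph of groups on $T_{\min}$ is a finite graph with finitely many cuspidal rays attached. Along a cuspidal ray, each vertex group after the first equals the group of the next edge.

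**Corollary D.** *Let $\Gamma$ be geometrically finite, with $T_{\min}$ uniform and without vertices of degree 2. For the Bowen–Margulis measure, $\varphi^2$ is Bernoulli with finite entropy on $X_0$. If $\varphi$ is mixing, it is Bernoulli with finite entropy on $X$.*

*Proof.* The support of $\tilde m$ is $\mathcal GT_{\min}$, so we may assume that $T=T_{\min}$. The degrees are then bounded and at least 3. By Theorem A, it suffices to show that $m$ is finite. This is known from [BM] and [R]; here is a short argument.

Consider the operator
$$u\mapsto\Big((x,y)\mapsto\sum_{z\sim y,\ z\ne x}u(y,z)\Big)$$
on the finite-dimensional space of $\operatorname{Aut}T$-invariant functions on edges. By Perron–Frobenius, it has a nonnegative eigenvector $u\neq0$ with eigenvalue $\rho\ge2$. For an edge $(y,z)$ pointing away from $x$, give the set of ends beyond it the $\mu_x$-mass $\rho^{-d(x,z)}u(y,z)$. This defines an $\operatorname{Aut}T$-equivariant conformal density. Its Bowen–Margulis measure gives uniformly bounded mass to edge cylinders.

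Since the degrees are at least 3, the order of the edge group at least doubles at each step along a cuspidal ray. Hence $\sum_{\Gamma e}1/|\Gamma_e|<\infty$, and by (2) the quotient measure is finite.

By the Hopf–Tsuji–Sullivan theorem [R, Théorème 1.7 and Corollaire 1.8], a conformal density with finite Bowen–Margulis measure has dimension equal to the critical exponent of $\Gamma$, and is the unique density of that dimension up to a scalar. So the finite measure just constructed is a multiple of $m$. ∎

### The value of the entropy

For bounded degrees, the following value is also given by the variational principle of [BPP, Chapter 5].

**Proposition E.** *In Theorem A(1), if $m$ is the Bowen–Margulis measure of a density of dimension $\delta$, then $h(\varphi)=\delta$.*

*Proof.* If $P$ is Markov and $Q$ is a finite coarsening of $P$, then
$$h(\varphi,Q)\ge H(\varphi^{-1}Q\mid P_{-\infty}^0)=H(\varphi^{-1}Q\mid P).$$
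Letting $Q$ increase to $P$ shows that the entropy bound in Lemma 1 is an equality.

Let $w(\ell)$ be the $\mu_{\ell(0)}$-measure of the set of ends reached from $\ell(0)$ without passing through $\ell(-1)$. This function is $\Gamma$-invariant and almost everywhere positive. Given $\ell|_{[-2k,0]}$, the next vertex is $\ell(1)$ with probability
$$p(\ell)=\exp(-\delta)\,w(\varphi\ell)/w(\ell).$$

Let $n_k(\ell)$ be the size of the orbit of $\ell(1)$ under the pointwise stabiliser of $\ell|_{[-2k+1,0]}$. Exactly $n_k(\ell)$ choices of next vertex give the same orbit of $\ell|_{[-2k+1,1]}$, and they are equally likely. By (3) and stationarity,
$$H(\varphi^{-1}P_k\mid P_k)=\int-\log(n_kp)\,dm.$$

Let $g(\ell)$ be the order of the pointwise stabiliser of $\ell|_{(-\infty,0]}$. Then $n_k$ decreases to $g/(g\circ\varphi)$. We have $g\circ\varphi\le g$, and the two functions have the same distribution, so they agree almost everywhere. Monotone convergence now gives $h(\varphi)=\int-\log p\,dm$.

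Finally, $-\log p$ is nonnegative, and its Birkhoff averages are
$$\delta+\frac{\log w-\log w\circ\varphi^n}{n}.$$
These tend to $\delta$ in measure. By the ergodic theorem for nonnegative functions, $\int-\log p\,dm=\delta$. ∎
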